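\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Onset time and mode selection for vortex nucleation in a weakly stirred Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when, and in what pattern, vortices appear in the two-dimensional dissipative Gross-Pitaevskii equation after a rotating trap anisotropy $\epsilon$ is applied to the ground state. No noise is added. Below the Landau frequency of the even modes, the condensate stays close to the ground state for all time. Above it, we prove for generic parameters that vortices and a finite angular momentum appear at the time $\ln(1/\epsilon)/2\kappa+O(1)$, where $\kappa$ is the largest ratio of a growth rate to the angular momentum of its mode. The mode with the largest ratio is selected, and it need not be the fastest growing one. As $\epsilon\to0$ the full nonlinear evolution converges, after a time shift and a rotation, to a single orbit in which a regular ring of vortices comes in from infinity. The result holds for any strength of dissipation and throughout the range between the Landau frequency and the trap frequency.
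\end{abstract}

\maketitle

\section{INTRODUCTION}

A Bose-Einstein condensate in a rotating elliptical trap first deforms and later admits quantized vortices \cite{Madison}. Two instabilities can start this process. One is the dynamical instability near the quadrupole resonance \cite{Sinha}. The other is the Landau instability of surface modes with negative energy in the rotating frame, which grow if dissipation is present \cite{Isoshima,Dalfovo,Anglin,Williams}.

Kasamatsu, Tsubota and Ueda \cite{KTU}, extending Ref.~\cite{TKU}, simulated the Gross-Pitaevskii (GP) equation with a phenomenological damping. They concluded that the Landau instability sets the critical frequency. They also found that, below the quadrupole resonance, nucleation takes longer than the growth times of the unstable modes suggest. They attributed the delay to the trap reaching a mode of high angular momentum $l$ only through the $l=2$ mode, but gave no law for it.

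Penckwitt {\it et al.} \cite{Penckwitt} described the first vortices as a ring produced by linear interference between the condensate and the mode of highest gain. For a round trap, the most unstable mode was later found by asymptotic analysis \cite{Carretero}, and a formal amplitude equation was derived near threshold \cite{Tzou}. Simulations without damping showed that a stirred field can generate its own thermal component and then admit vortices \cite{Lobo,Wright}. The rigorous results known to us for the damped equation concern its attractor \cite{CMS} and weak convergence to some stationary state \cite{Antonelli}. They do not say which instability a given initial state follows, or when.

Three questions thus remain for the stirring protocol of Ref.~\cite{KTU}. Does a quadrupole drive really excite the unstable modes, or can the amplitude cancel? Which mode appears, and after what time? Does the ring of vortices survive the nonlinear terms, which are not small at the position of the ring?

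In this paper we answer these questions, with proofs, in the limit of weak anisotropy $\epsilon$. A mode with angular momentum $l$ and growth rate $\sigma_l$ is first excited at order $\epsilon^{l/2}$. Its amplitude is therefore of order $(\epsilon e^{2\sigma_lt/l})^{l/2}$, and the competition is decided by $\sigma_l/l$. The main work is to show that the prefactor is nonzero, that the winner is unique, and that the nonlinear wave function has zeros. A logarithmic time with a similar origin is known for vortex sheets \cite{Moore}.

Section \ref{model} defines the model and states the result. Section \ref{rates} analyzes the growth rates, and Sec.~\ref{seed} shows that the drive excites the selected mode. Section \ref{dyn} treats the nonlinear evolution and the vortices, and compares the result with earlier simulations. Section \ref{concl} concludes.

\section{THE MODEL}\label{model}

\subsection{Formulation of the problem}

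We set $\hbar=m=\omega_\perp=1$ and absorb the coupling constant into $\psi$. In the rotating frame,
\begin{equation}
(i-\gamma)\partial_t\psi=\left[H+\epsilon f(t)V-\mu+|\psi|^2-\Omega L_z\right]\psi,\qquad \psi(0)=\eta, \label{gp}
\end{equation}
where
\[
H=\tfrac12(-\nabla^2+r^2),\qquad V=\tfrac12(x^2-y^2)=\tfrac14r^2(e^{2i\theta}+e^{-2i\theta}),\qquad f(t)=1-e^{-\beta t}.
\]
Here $\gamma>0$, $0<\Omega<1$, and $\beta>0$ is the rate at which the anisotropy is switched on. The chemical potential $\mu>1$ is fixed. Reference \cite{KTU} adjusts $\mu$ to conserve the norm, and reports that this choice changes the time scale by a few percent.

The initial state $\eta$ is the unique positive solution of $(H-\mu+\eta^2)\eta=0$ \cite{Ignat}. It is a radial Schwartz function. It depends analytically on $\mu$ because $H-\mu+3\eta^2>0$.

Let $X^s$ be the space with norm $\|H^{s/2}\psi\|_{L^2}$, and put $X=X^2$. For $s\ge2$, $X^s$ is an algebra of continuous functions that vanish at infinity. Constants $C$ may change from line to line and never depend on $\epsilon$.

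The free energy ${\cal F}=\int[\bar\psi(H-\mu-\Omega L_z)\psi+\frac12|\psi|^4]$ obeys
\begin{equation}
\frac{d}{dt}\left({\cal F}+\epsilon f\langle V\rangle\right)=-2\gamma\|\partial_t\psi\|_{L^2}^2+\epsilon f'\langle V\rangle, \label{balance}
\end{equation}
where $\langle V\rangle=\int V|\psi|^2$. This bounds $\psi$ in $X^1$, uniformly in time and in small $\epsilon$. The equation is parabolic and subcritical, so the solution is global and remains in every $X^s$ (compare Ref.~\cite{CMS}). It is even in ${\bf r}$. For $\Omega=0$, ${\cal F}$ is minimized by $\eta$.

\subsection{Excitation modes}

Write $(\psi,\bar\psi)=Z_0+z$ with $Z_0=(\eta,\eta)$. With $J={\rm diag}(1,-1)$ and $D=\gamma-iJ$, Eq.~(\ref{gp}) becomes
\begin{equation}
D\partial_tz=-Bz-{\cal N}(z)-\epsilon fV(Z_0+z). \label{zeq}
\end{equation}
Here ${\cal N}$ collects the terms of $(\psi^2\bar\psi,\bar\psi^2\psi)$ that are quadratic or cubic in $z$. The linear part preserves the sector $l$, in which both components are proportional to $e^{il\theta}$. There it equals
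\[
B_l=K_l-l\Omega J,\qquad
K_l=\begin{pmatrix}{\cal H}_l&\eta^2\\ \eta^2&{\cal H}_l\end{pmatrix},\qquad
{\cal H}_l=h_l+2\eta^2-\mu,
\]
where $h_l$ is the radial part of $H$.

The operator $K_l$ is equivalent to the direct sum of $L_\pm={\cal H}_l\pm\eta^2$. Hence $K_l>0$ for $l\neq0$, while $K_0\ge0$ with the phase mode as its kernel. The Bogoliubov frequencies are the positive $\omega$ with $K_l\Phi=\omega J\Phi$. The lowest one, $\omega_l$, is the best constant in
\begin{equation}
\langle\Phi,K_l\Phi\rangle\ge\omega_l\langle\Phi,J\Phi\rangle . \label{var}
\end{equation}
The squared frequencies are the eigenvalues of $L_+L_-$, whose inverse has a positive kernel. So $\omega_l$ is simple and is identified by a positive eigenfunction. For $l=1$ this is $r\eta$, and $\omega_1=1$. By Eq.~(\ref{var}), $\omega_l$ increases strictly with $l$, and $\omega_l=l+1-\mu+o(1)$ for large $l$. The Landau frequency of the even modes therefore satisfies
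\begin{equation}
\Omega_c=\min_{l=2,4,\dots}\frac{\omega_l}{l}<1 .
\end{equation}

The linearized evolution is generated by $A=-D^{-1}B$. An eigenvalue $\lambda$ in sector $l$, with eigenvector $\Phi=(u,v)$, solves
\begin{equation}
K_l\Phi={\rm diag}(p,q)\Phi,\qquad p=l\Omega-(\gamma-i)\lambda,\qquad q=-l\Omega-(\gamma+i)\lambda . \label{pq}
\end{equation}
Sector $-l$ carries the conjugate eigenvalues. We call $\lambda$ unstable if ${\rm Re}\,\lambda>0$. Let $\sigma_l$ be the largest real part in sector $l$, and define
\begin{equation}
\kappa=\sup_{l=2,4,\dots}\frac{\sigma_l}{l}. \label{kappa}
\end{equation}
We shall see that $\kappa$ is positive and attained for $\Omega_c<\Omega<1$.

\subsection{Statement of the result}

\noindent{\bf Theorem.} {\it Fix $\gamma>0$.

(A) If $\Omega<\Omega_c$ and $\epsilon$ is small, then $\min_\varphi\|\psi(t)-e^{i\varphi}\eta\|_{X^1}\le C\epsilon$ for all $t\ge0$.

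(B) Let $\mu$ lie outside a certain countable set, and let $\Omega\in(\Omega_c,1)$ lie outside a countable set that depends on $\mu$ and $\gamma$. Then $\kappa$ is attained by exactly one eigenvalue $\lambda$. It is simple and lies in a sector $l_*$; put $\sigma={\rm Re}\,\lambda=\kappa l_*$. There is an $l_*$-fold symmetric solution $\Psi$ of the equation with $\epsilon=0$, defined for all real $t$ and tending to $\eta$ as $t\to-\infty$, with the following properties. For each $\beta$ outside a discrete set there is a constant $c\ne0$ such that, with
\begin{equation}
T_\epsilon=\frac{1}{2\kappa}\ln\frac1\epsilon-\frac{\ln|c|}{\sigma}, \label{T}
\end{equation}
these statements hold for small $\epsilon$.

(i) There are $\alpha>0$ and angles $\theta_\epsilon$ such that, for every fixed $t_1$,
\[
\sup_{0\le t\le T_\epsilon+t_1}\|\psi(r,\theta,t)-\Psi(r,\theta-\theta_\epsilon,t-T_\epsilon)\|_X\le C\epsilon^\alpha .
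\]

(ii) There is $\ell_0>0$, independent of $\epsilon$, such that $\langle L_z\rangle\ge\ell_0$ for all $t\ge T_\epsilon$. For each $\ell>0$ one has $|\langle L_z\rangle|<\ell$ for $t\le T_\epsilon-C_\ell$.

(iii) For large negative $t$, $\Psi$ vanishes at $l_*$ equally spaced points on a circle of radius $(r_0+o(1))e^{-\sigma t/P}$, where $r_0>0$ and $P={\rm Re}\,p>1$. Each point lies in a small region around which the phase winds positively. For every sufficiently large fixed $R$, the first vortex of $\psi$ appears in the disk $r\le R$ at the time $T_\epsilon+O(1)$.}

\section{GROWTH RATES OF THE UNSTABLE MODES}\label{rates}

In this section $l\ge2$ is even. Within one sector the eigenvalue problem makes sense for every $\Omega>0$, and we shall use values $\Omega>1$ as a tool.

\subsection{Landau instability}

For a normalized eigenvector put $\xi=\langle\Phi,J\Phi\rangle\in[-1,1]$. Then
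\begin{equation}
\lambda(\gamma-i\xi)=-\langle\Phi,B_l\Phi\rangle . \label{ray}
\end{equation}
So the only possible eigenvalue on the imaginary axis is $0$. The unstable eigenvalues lie in a bounded set, because $B_l$ is bounded below. The same identity shows that sector $0$ has no unstable eigenvalue.

These facts persist when $D$ is deformed to $\gamma$ through $\gamma-i\tau J$, $0\le\tau\le1$. If $B_l$ is invertible, the number of unstable eigenvalues therefore equals the number of negative eigenvalues of $B_l$. This is the number of Bogoliubov frequencies below $l\Omega$. Counts of this type are well known \cite{KKS}.

Suppose $l\Omega$ passes a frequency of multiplicity $k$. Since $\langle\Phi,D\Phi\rangle\ne0$ on the kernel of $B_l$, the eigenvalue $0$ has algebraic multiplicity $k$. The count rises by $k$, so all these eigenvalues cross from left to right. Thus {\it an unstable eigenvalue stays unstable as $\Omega$ increases}. In particular $\sigma_l>0$ exactly when $l\Omega>\omega_l$. For $\Omega<1$ this happens for finitely many $l$.

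Let $\lambda$ be unstable, with $\sigma={\rm Re}\,\lambda$ and $P={\rm Re}\,p$. Then $\langle\Phi,B_l\Phi\rangle<0<\langle\Phi,K_l\Phi\rangle$, so $\xi>0$. Equation (\ref{pq}) gives ${\rm Re}\,q=-P-2\gamma\sigma$ and
\[
P\xi=\langle\Phi,K_l\Phi\rangle+2\gamma\sigma\|v\|^2 .
\]
Equation (\ref{ray}) gives ${\rm Im}\,\lambda=\xi\sigma/\gamma$, so $l\Omega\le P+(\gamma+1/\gamma)\sigma$. Together with Eq.~(\ref{var}), these yield
\begin{equation}
P\ge\omega_l>1,\qquad {\rm Re}\,q\le-c_\gamma l\Omega , \label{Pq}
\end{equation}
with $c_\gamma>0$ depending only on $\gamma$.

\subsection{Continuation to fast rotation}

Let $a_{0,l}<a_{1,l}<\cdots$ be the eigenvalues of ${\cal H}_l$. They are simple, analytic in $\mu$, and equal to $2j+O(1)$ at fixed $l$. For large negative ${\rm Re}\,q$ we can eliminate $v$ from Eq.~(\ref{pq}):
\begin{equation}
\left[{\cal H}_l-\eta^2({\cal H}_l-q)^{-1}\eta^2\right]u=pu . \label{schur}
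\end{equation}
The second term has norm $O(1/|{\rm Re}\,q|)$. Near each $a_{j,l}$ there is thus exactly one solution $p=p_j(q,\mu)$, and it is analytic in $q$ and $\mu$. We call it the $j$th sheet. It does not involve $\gamma$ or $\Omega$.

\medskip\noindent{\bf Lemma 1.} {\it Every branch of unstable eigenvalues can be continued analytically to $\Omega=+\infty$, along the real axis with small detours. It ends on a sheet, with $p\to a_{j,l}$. Different branches in one sector end on different sheets. Every unstable eigenvalue is simple except at countably many $\Omega$.}

\medskip\noindent{\it Proof.} On a compact interval of $\Omega$, the finitely many unstable eigenvalues are analytic and have constant multiplicities, apart from finitely many algebraic singularities \cite{Kato}. We go around these. The branch stays unstable, so Eqs.~(\ref{Pq}) and (\ref{schur}) put $p$ within $C/\Omega$ of the spectrum of ${\cal H}_l$. This spectrum has infinitely many gaps of length at least one. By continuity $p$ stays bounded and converges to some $a_{j,l}$.

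On the $j$th sheet, Eq.~(\ref{pq}) requires $(\gamma+i)p_j(q)-(\gamma-i)q=2\gamma l\Omega$. Since $\partial_qp_j\to0$, this has one solution for large $\Omega$. In that limit $u$ tends to a real eigenfunction and $v\to0$, so $\int\Phi^TD\Phi\neq0$. The left eigenvector of $A$ is $\Phi^TD$, and the eigenvalue is therefore simple. Simplicity and distinctness carry back along the path. $\square$

\subsection{Uniqueness of the selected mode}

We now use the weak-coupling limit $\nu=\mu-1\to0$, in which $\eta=\sqrt{2\nu}\,(e^{-r^2/2}+O(\nu))$. The normalized radial oscillator functions satisfy the Laguerre integral
\begin{equation}
\int e^{-r^2}\phi_{i,l}\phi_{j,l}\,d^2r=\frac{(i+j+l)!}{2^{i+j+l+1}\sqrt{i!\,j!\,(i+l)!\,(j+l)!}}>0 . \label{lag}
\end{equation}
First-order perturbation theory then gives
\begin{equation}
a_{j,l}=l+2j-\nu b_{j,l}+O(\nu^2),\qquad b_{j,l}=1-2^{1-2j-l}\binom{2j+l}{j}. \label{weak}
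\end{equation}
We write $b_l=b_{0,l}=1-2^{1-l}$.

We claim that
\begin{equation}
b_{kj,kl}/k\ \text{ decreases strictly with }k=1,2,\dots \label{dec}
\end{equation}
For even $N=2j+l$ one has $2^{-N}\binom Nj\le2^{-N}\binom{N}{N/2-1}\le\frac14$. Hence $\frac12\le b_{j,l}<1$, which proves the step from $k=1$ to $k=2$. The later steps follow if $b_{kj,kl}$ is concave in $k$. For this it suffices that $\binom{kN}{kj}$ be log-convex in $k$. The second derivative of its logarithm is $k^{-2}[g(kN)-g(kj)-g(kN-kj)]$, where $g(x)=x^2(\ln\Gamma)''(x+1)$. This is nonnegative because
\[
\frac{g(x)}{x}=\int_0^\infty e^{-s}\frac{s/x}{e^{s/x}-1}\,ds
\]
increases with $x$. This proves (\ref{dec}).

\medskip\noindent{\bf Lemma 2.} {\it For $\mu$ outside a countable set, two different unstable eigenvalues $\lambda,\lambda'$ in even sectors $l,l'>0$ satisfy ${\rm Re}\,\lambda/l={\rm Re}\,\lambda'/l'$ for at most countably many $\Omega$.}

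\medskip\noindent{\it Proof.} By Eqs.~(\ref{weak}) and (\ref{dec}), the analytic functions $a_{j,l}/l$ of $\mu$ are pairwise different. Indeed, agreement at order $\nu^0$ makes the two pairs $(j,l)$ multiples of a common pair with even $l$, and then the terms of order $\nu$ differ. We exclude the countably many $\mu$ at which two of these functions coincide.

If the lemma failed, the equality would hold on an interval. With $\lambda^*(\Omega)=\overline{\lambda(\bar\Omega)}$, it becomes the analytic identity
\[
(\lambda+\lambda^*)/l=(\lambda'+\lambda'^*)/l' .
\]
Continue it to $\Omega=+\infty$ by Lemma 1, and use $\lambda=(l\Omega-p)/(\gamma-i)$. The terms proportional to $\Omega$ cancel, and the limit is
\[
\frac{a_{j,l}/l-a_{j',l'}/l'}{\gamma-i}+\frac{a_{k,l}/l-a_{k',l'}/l'}{\gamma+i}=0 .
\]
Here $j,j'$ label the sheets reached by $\lambda,\lambda'$, and $k,k'$ those reached along the conjugate path. Both numerators are real, so both vanish. This is impossible because $(j,l)\ne(j',l')$. $\square$

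\section{EXCITATION OF THE SELECTED MODE}\label{seed}

\subsection{Two nonlinear coupling constants}

Let $l=2n$, and let $(p,q)$ be a point at which Eq.~(\ref{pq}) has a one-dimensional space of solutions $\Phi=(u,v)$. Define
\[
Q_k=K_{2k}-\frac kn\,{\rm diag}(p,q).
\]
Starting from $y_0=Z_0$, define $y_k=(\phi_k,\chi_k)$ for $k<n$ by $Q_ky_k=-S_k[y]$, where
\begin{equation}
S_k[y]=\frac{r^2}{4}y_{k-1}+\sum_{\substack{k_1+k_2+k_3=k\\ 0\le k_i<k}}\left(\phi_{k_1}\phi_{k_2}\chi_{k_3},\ \chi_{k_1}\chi_{k_2}\phi_{k_3}\right). \label{S}
\end{equation}
The first constant is the amplitude for exciting $\Phi$ by $n$ quanta of the drive,
\[
M=\int\Phi^TS_n[y]\,d^2r .
\]

The second constant describes the far field. We use a standard consequence of variation of parameters. If a decaying function solves $(h_m-E)U=O(e^{-3r^2/4})$, then
\begin{equation}
U=({\rm const}+o(1))\,r^{E-1}e^{-r^2/2}\qquad(r\to\infty). \label{far}
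\end{equation}
The constant is determined by $E$, by the source and by the value of $U$ at one large radius, and it depends analytically on them. For $U=\eta$ and $E=\mu$ it is positive.

Let the second harmonic $(u_2,v_2)$ solve $Q_{2n}(u_2,v_2)=-\eta\,(u^2+2uv,\ v^2+2uv)$. By Eq.~(\ref{far}), the limits
\[
F_1=\lim_{r\to\infty}\frac{u}{r^{p}\eta},\qquad F_2=\lim_{r\to\infty}\frac{u_2}{r^{2p}\eta}
\]
exist. We put $\tilde M=2F_2-F_1^2$.

\medskip\noindent{\bf Lemma 3.} {\it For $\mu$ outside a countable set, $M$ and $\tilde M$ are defined and nonzero on every unstable branch, except at countably many $\Omega$.}

\medskip\noindent{\it Proof.} Call a point exceptional if one of $Q_1,\dots,Q_{n-1},Q_{2n}$ is not invertible, or if $M\tilde M=0$. By the analytic Fredholm theorem, the exceptional points of an analytic family are locally the zeros of an analytic function.

If a branch has uncountably many exceptional points, then by Lemma 1 a whole sheet is exceptional at this $\mu$. If this happens to the same sheet for uncountably many $\mu$, it happens for all $\mu$. It therefore suffices to connect each sheet to one nonexceptional point, for small $\nu$.

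{\it Step 1: passage to the surface mode.} Put $(p,q)=(\tau+\omega,\tau-\omega)$ with real $\omega$. Then $\tau$ is an eigenvalue of the self-adjoint operator $K_l-\omega J$. Order these eigenvalues as $\tau_0\le\tau_1\le\cdots$. At $\nu=0$ they are $l+2i-\omega$ and $l+2i'+\omega$, and they cross in pairs at integer $\omega$.

By Eq.~(\ref{lag}), each crossing has a nonzero off-diagonal element of order $\nu$ and is avoided. So for small $\nu$, $\tau_j$ is simple and analytic for $\omega>-j$. For large $\omega$ it lies on the $j$th sheet. For $-j<\omega<1-j$ exactly $j$ levels lie below $l-\omega$, so $\tau_j$ follows that level. Fix an irrational $\omega$ in this interval. Then
\[
p=l-\nu b_l+O(\nu^2),\qquad q=l-2\omega+O(\nu),\qquad \Phi=\sqrt{2\nu}\left[(r^le^{-r^2/2},0)+O(\nu)\right].
\]

{\it Step 2: evaluation at this point.} For $k<n$ and for $k=2n$, the operator $Q_k$ has exactly one eigenvalue that tends to zero with $\nu$. The irrationality of $\omega$ rules out any other. This eigenvalue is $-\nu\Delta_k+O(\nu^2)$, where
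\[
\Delta_k=b_{2k}-\frac kn\,b_l ,
\]
and its eigenvector is $(r^{2k}e^{-r^2/2},0)+O(\nu)$. By (\ref{dec}), $\Delta_k>0$ for $k<n$ and $\Delta_{2n}<0$.

The projection of $r^{2k}e^{-3r^2/2}$ on $r^{2k}e^{-r^2/2}$ has coefficient $2^{-2k-1}$. Induction in Eq.~(\ref{S}) now gives, for $1\le k<n$,
\[
y_k=\sqrt{2\nu}\,\nu^{-k}\left[\alpha_k(r^{2k}e^{-r^2/2},0)+O(\nu)\right],
\]
with errors measured in $X$. The coefficients obey
\[
\Delta_k\alpha_k=\frac{\alpha_{k-1}}{4}+4^{-k}\sum_{i=1}^{k-1}\alpha_i\alpha_{k-i},\qquad\alpha_0=1 .
\]
Only the terms with $k_3=0$ contribute at leading order, because $\chi_k$ is smaller than $\phi_k$ by a factor $\nu$ for $k\ge1$. All $\alpha_k$ are positive. To leading order $M$ is a positive multiple of the right-hand side at $k=n$. Hence $M\ne0$.

The same projection gives
\[
u_2=\sqrt{2\nu}\left[4^{-l}\Delta_{2n}^{-1}\,r^{2l}e^{-r^2/2}+O(\nu)\right].
\]
The constant in Eq.~(\ref{far}) is continuous as $\nu\to0$. Therefore $F_1\to1$ and $F_2\to4^{-l}/\Delta_{2n}<0$, and $\tilde M\neq0$. $\square$

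\subsection{Amplitude of the seed}

From now on $\mu$ and $\Omega\in(\Omega_c,1)$ avoid the exceptional sets of Lemmas 1--3. Let $\lambda$ be the eigenvalue that attains $\kappa$. We write $l=l_*=2n$ and $\sigma=2\kappa n$, and normalize $\int\Phi^TD\Phi=1$.

There is $\kappa'\in[0,\kappa)$ such that every eigenvalue in an even sector $m$, other than $\lambda$ and $\bar\lambda$, has real part at most $\kappa'|m|$. Fix $0<\delta<\delta'<2(\kappa-\kappa')$. The semigroup $e^{tA}$ is analytic, so its growth is governed by its spectrum. On the even sectors with $|m|\le2k$, $k\ge1$, and in every $X^s$,
\begin{equation}
\|e^{tA}\|\le Ce^{(2\kappa k-\delta')t}. \label{semi}
\end{equation}
For $k=n$ the eigenvectors of $\lambda$ and $\bar\lambda$ must first be projected out.

Expand Eq.~(\ref{zeq}) formally as $z=\sum_{k\ge1}\epsilon^kz_k$, with $z_k(0)=0$. Each $z_k$ lies in every $X^s$ and contains only even sectors with $|m|\le2k$. The highest harmonics $Y_k(r,t)e^{2ik\theta}$ obey the closed system
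\[
(D\partial_t+B_{2k})Y_k=-S_k[Y],\qquad Y_0=Z_0,
\]
where the factor $r^2/4$ in Eq.~(\ref{S}) is now multiplied by $f(t)$. Duhamel's formula and Eq.~(\ref{semi}) give $z_k=O(e^{(2\kappa k-\delta)t})$ for $k<n$. At the next order they give
\begin{equation}
z_n=ce^{\lambda t}(u,v)e^{il\theta}+\bar ce^{\bar\lambda t}(\bar v,\bar u)e^{-il\theta}+O(e^{(\sigma-\delta)t}), \label{zn}
\end{equation}
with
\[
c=-\int_0^\infty dt\,e^{-\lambda t}\int\Phi^TS_n[Y]\,d^2r .
\]

\medskip\noindent{\bf Lemma 4.} {\it The amplitude $c$ vanishes only for a discrete set of $\beta>0$.}

\medskip\noindent{\it Proof.} Allow complex $\beta$ with ${\rm Re}\,\beta>-2\kappa$ in the system for $Y_k$. Choose $b<2\kappa$ larger than both $-{\rm Re}\,\beta$ and $2\kappa'$. Induction gives $Y_k=O(e^{kbt})$ for $k<n$, and $S_n[Y]=O(e^{nbt})$. So $c$ is analytic in this half-plane.

Now let $\beta$ approach the boundary point $-\lambda/n$. Define $y_k(\beta)$ and $M(\beta)$ as before, with $Q_k$ replaced by $B_{2k}-k\beta D$. At $\beta=-\lambda/n$ the two operators coincide. By induction and Eq.~(\ref{semi}),
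\[
Y_k=(-e^{-\beta t})^ky_k(\beta)+O(e^{(2\kappa k-\delta)t})\qquad(k<n),
\]
uniformly as $\beta$ approaches that point. Hence
\[
c=\frac{(-1)^{n+1}M(\beta)}{\lambda+n\beta}+O(1).
\]
Since $M(\beta)\to M\ne0$, the function $c$ is unbounded. It is not identically zero, so its zeros are isolated. $\square$

\section{DYNAMICS OF VORTEX NUCLEATION}\label{dyn}

\subsection{The limiting orbit}

We construct $\Psi$ by the usual power series for an invariant manifold \cite{Cabre}. Seek a solution of Eq.~(\ref{zeq}) with $\epsilon=0$ in the form
\begin{equation}
\zeta(w)=\sum_{j+j'\ge1}w^j\bar w^{j'}\zeta_{jj'},\qquad \dot w=\lambda w . \label{series}
\end{equation}
Take $\zeta_{10}=(u,v)e^{il\theta}$ and $\zeta_{01}=(\bar v,\bar u)e^{-il\theta}$. For $d=j+j'\ge2$, the coefficient lies in sector $(j-j')l$ and solves
\[
(j\lambda+j'\bar\lambda-A)\zeta_{jj'}=-D^{-1}[{\cal N}(\zeta)]_{jj'} .
\]
The real part $d\sigma$ exceeds that of every eigenvalue in this sector, so there is a unique solution.

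The resolvents are uniformly bounded on $X^4$. For large $d$ this follows from the growth bound of the full semigroup, and only finitely many other cases remain. The series is therefore majorized by the solution of $x=C(|w|+x^2+x^3)$. It converges in $X^4$ for $|w|\le w_0$, with some $w_0>0$.

Let $\Psi$ be the first component of $Z_0+\zeta(e^{\lambda t})$ for large negative $t$, continued forward by the equation. It is $l$-fold symmetric. A change in the phase of $w$ rotates it.

\subsection{Convergence to the limiting orbit}

We use Grenier's method of high-order approximate solutions \cite{Grenier}. Put $w(t)=c\epsilon^ne^{\lambda t}$, so that $|w(T_\epsilon)|=1$. Let $\epsilon^k\zeta_k(t)$ be the part of $\zeta(w(t))$ of order $\epsilon^k$. It vanishes unless $n$ divides $k$, and it is $O(\epsilon^ke^{2\kappa kt})$.

The differences $\rho_k=z_k-\zeta_k$ satisfy, in every $X^s$,
\begin{equation}
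\rho_k=O(e^{(2\kappa k-\delta)t}). \label{rho}
\end{equation}
For $k\le n$ this was shown in Sec.~\ref{seed}. For $k>n$, each source term in the equation for $\rho_k$ contains either a lower $\rho_i$ or the drive. It is therefore $O(e^{(2\kappa k-\delta)t})$, and Eq.~(\ref{semi}) completes the induction.

Define
\[
z^{\rm app}=\zeta(w(t))+\sum_{k=1}^N\epsilon^k\rho_k,\qquad x=\epsilon e^{2\kappa t},
\]
and consider the times with $|w|\le w_0$, for which $x$ is bounded. Insert $z^{\rm app}$ into Eq.~(\ref{zeq}). All terms of order at most $N$ cancel. So do all terms that contain neither the drive nor a $\rho_k$, since $\zeta$ is an exact solution. The residual is thus $O(x^{N+1}e^{-\delta t})$ in $X$, and the initial error is $O(\epsilon^{N+1})$.

Let $e$ be the first component of $z-z^{\rm app}$. The operator $H_\Omega=H-\Omega L_z$ commutes with $H$ and is comparable to it. In $\frac{d}{dt}\|H_\Omega e\|^2$ the linear part gives $-2\gamma(1+\gamma^2)^{-1}\|H_\Omega^{3/2}e\|^2$. For small $\epsilon$ this absorbs the contribution of $\epsilon fV$, since $V$ maps $X^3$ to $X^1$. The cubic term is locally Lipschitz on $X$. As long as $\|e\|_X\le1$, we obtain
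\begin{equation}
\frac{d}{dt}\|H_\Omega e\|\le C_0\|H_\Omega e\|+Cx^{N+1}e^{-\delta t}. \label{gron}
\end{equation}
The constant $C_0$ is independent of $N$, because the sum in $z^{\rm app}$ tends to zero with $\epsilon$.

Choose $N$ with $2\kappa(N+1)-\delta>C_0$. Gronwall's inequality gives $\|e\|_X\le Cx^{N+1}e^{-\delta t}$. This is small, so the condition $\|e\|_X\le1$ persists. With Eq.~(\ref{rho}),
\[
\|z-\zeta(w)\|_X\le Cxe^{-\delta t}\le C\epsilon^{\delta/2\kappa}.
\]
The remaining time interval, from $|w|=w_0$ to $T_\epsilon+t_1$, has bounded length. There we apply the same energy estimate to the difference between $\psi$ and the shifted, rotated $\Psi$, whose residual is $O(\epsilon)$. This proves (i) with $\alpha=\delta/2\kappa$.

\subsection{Transfer of angular momentum}

The orbit $\Psi$ is not stationary, so Eq.~(\ref{balance}) gives ${\cal F}[\Psi(0)]={\cal F}[\eta]-2E_0$ with $E_0>0$. By (i), Eq.~(\ref{balance}) and $\int f'dt=1$, we have ${\cal F}[\psi(t)]\le{\cal F}[\eta]-E_0$ for all $t\ge T_\epsilon$.

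On the other hand, $\eta$ minimizes the nonrotating free energy ${\cal F}+\Omega\langle L_z\rangle$. Hence $\Omega\langle L_z\rangle\ge E_0$ for all $t\ge T_\epsilon$. The bound at earlier times follows from (i), since $\Psi\to\eta$ as $t\to-\infty$. This proves (ii).

The same balance proves (A). For $\Omega<\Omega_c$, $B_m$ is positive in every even sector $m\ne0$, and $B\ge(1-\Omega)H-\mu$. Let $\varrho$ be the $X^1$ distance from an even $\psi$ to the circle $e^{i\varphi}\eta$. For small $\varrho$ we then have ${\cal F}[\psi]-{\cal F}[\eta]\ge\varrho^2/C$ and $|\langle V\rangle|\le C\varrho$. Equation (\ref{balance}) gives $\varrho(t)^2\le C\epsilon\sup_{t'\le t}\varrho(t')$. By continuity, $\varrho\le C\epsilon$ for all time.

\subsection{The ring of vortices}

The linear theory of Ref.~\cite{Penckwitt} places vortices where $|wu|\approx\eta$. At that radius all powers of $w$ in Eq.~(\ref{series}) are comparable, and their sum could be an exponential with no zeros. We must exclude this.

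Write
\[
\Psi=\sum_{j,j'\ge0}w^j\bar w^{j'}U_{jj'}(r)e^{i(j-j')l\theta},\qquad U_{00}=\eta .
\]
With $d=j+j'$, the convergence of the series gives $|U_{jj'}|\le C^d$ for $d\ge1$. The coefficients solve
\[
(h_{(j-j')l}-E_{jj'})U_{jj'}=-G_{jj'},\qquad E_{jj'}=\mu+jp+j'\bar q,
\]
where $G_{jj'}$ is the corresponding coefficient of $|\Psi|^2\Psi$. By Eq.~(\ref{Pq}) and Kato's inequality,
\begin{equation}
(h_0-\mu-dP)|U_{jj'}|\le|G_{jj'}| . \label{kato}
\end{equation}
Put $r_d=r_1\sqrt d$, with a large constant $r_1$. For $r\ge r_d$ the operator in Eq.~(\ref{kato}) has a positive potential, and the comparison principle applies. We use it twice.

First, $(h_0-\mu-dP)e^{-r^2/4}\ge e^{-r^2/4}$ for $r\ge r_d$. Let $g_d$ be the supremum of $e^{r^2/4}|U_{jj'}|$ over $r$ and over $j+j'=d$. A term of $G_{jj'}$ containing a factor $\eta$ is bounded by $C^de^{-r^2/4}$. In any other term all three factors have order below $d$; we bound one by $g_{d'}e^{-r^2/4}$ and the others by their suprema. Comparison, together with $e^{r_d^2/4}\le C^d$, gives
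\[
g_d\le C^d+\sum_{1\le d'<d}C^{d-d'}g_{d'} .
\]
So $g_d$ grows at most geometrically, and $|G_{jj'}|\le C^de^{-3r^2/4}$.

Second, put $s=\mu-1+dP$ and $\Theta=r^s\exp(-r^2/2-s^2/r^2)$. For $r^2\ge4s$, direct calculation gives
\[
(h_0-\mu-dP)\Theta=\frac{s^2}{r^2}\left[2+\frac2{r^2}-\frac12\left(1+\frac{2s}{r^2}\right)^2\right]\Theta\ge\frac{s^2}{2r^2}\Theta .
\]
Hence $C^dr_d^{-s}\Theta$ is a supersolution for $r\ge r_d$ that dominates $|U_{jj'}|$ at $r_d$. For $r\le r_d$ we have $1/\eta\le C^d$. Using Eq.~(\ref{far}) for $\eta$, we conclude that
\begin{equation}
|U_{jj'}(r)|\le C^d\,\eta(r)\left(1+r/\sqrt d\,\right)^{dP}\qquad\text{for all }r . \label{bound}
\end{equation}

Now introduce the variable $W=wr^pe^{il\theta}$, and let $r\to\infty$ with $W$ bounded. By Eq.~(\ref{far}), the term $(j,0)$ of $\Psi/\eta$ tends to $F_jW^j$, with $F_1$ and $F_2$ as defined in Sec.~\ref{seed}. A term with $j'\ge1$ tends to zero, because ${\rm Re}\,q<P$. By Eq.~(\ref{bound}), each term is at most $(C|W|)^d(r^{-1}+d^{-1/2})^{dP}$. Dominated convergence gives
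\begin{equation}
\frac{\Psi}{\eta}\to F(W)=1+\sum_{j\ge1}F_jW^j,\qquad|F_j|\le C^jj^{-jP/2}, \label{F}
\end{equation}
locally uniformly in $W$.

Thus $F$ is entire, of order at most $2/P<2$. If it had no zero, Hadamard's factorization theorem would give $F=e^{F_1W}$. That would mean $\tilde M=0$, contrary to Lemma 3. So $F$ has a zero $W_0\ne0$.

Take a small disk around $W_0$ that contains neither $0$ nor another zero. At fixed $w$, the map $(\ln r,\theta)\mapsto\ln W$ is affine with Jacobian $Pl>0$. The preimage of the disk therefore consists of $l$ congruent regions near the radius $|W_0/w|^{1/P}$. For small $|w|$, Eq.~(\ref{F}) shows that the phase of $\Psi$ winds around each region by the multiplicity of $W_0$. Since the disk can be taken arbitrarily small, this is the ring stated in (iii), with $r_0=|W_0|^{1/P}$.

Fix a time at which the ring exists, and let $R$ be larger than the radii of these regions. Winding numbers are stable under uniform convergence. By (i), $\psi$ has vortices in $r\le R$ at a time $T_\epsilon+O(1)$. For $t\le T_\epsilon-C_R$, (i) gives $|\psi-\eta|<\eta$ on that disk, so $\psi$ has no zero there. This completes the proof of the theorem. $\square$

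\subsection{Relation to earlier simulations}

Equation (\ref{T}) shows that the onset time exceeds the growth time $1/\sigma$ of the selected mode by the factor $(l_*/2)\ln(1/\epsilon)$. This gives a quantitative form to the delay noticed in Ref.~\cite{KTU}.

Near threshold the law is explicit. Suppose $\Omega_c$ is attained at a single $l_c$. Normalize its Bogoliubov mode by $\int(u^2-v^2)=1$, and put $\Lambda=\int(u^2+v^2)$. First-order perturbation theory gives $\lambda\simeq l_c(\Omega-\Omega_c)/(\gamma\Lambda-i)$. Hence $l_*=l_c$, and
\begin{equation}
T_\epsilon\simeq\frac{1+\gamma^2\Lambda^2}{2\gamma\Lambda}\,\frac{\ln(1/\epsilon)}{\Omega-\Omega_c}. \label{near}
\end{equation}

For orientation, take the values of Ref.~\cite{KTU}: $\epsilon=0.025$, $\gamma=0.03$, $\Omega_c=0.5$, $l_c=8$, $\Omega=0.57$, and a trap period of $9.21$ ms. Set $\Lambda=1$, as their growth-time estimate does. The growth time of the $l=8$ mode is then about $0.09$ s, while Eq.~(\ref{near}) gives about $1.3$ s. They report vortex entry at about $1.0$ s. This comparison is only indicative, since $\Lambda$ and the $O(1)$ term have not been evaluated.

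The selection rule also differs from the rule of highest gain \cite{Penckwitt}, which applies when all modes have comparable seeds. If $l_f$ maximizes $\sigma_l$ over even $l$, then $\sigma_{l_*}/l_*\ge\sigma_{l_f}/l_f$ and $\sigma_{l_*}\le\sigma_{l_f}$ imply $l_*\le l_f$. The inequality can be strict. For $\mu=1+\nu$ and $\Omega=1-\nu x$, with fixed $x>0$ and small $\nu$, the unstable rates are
\[
\sigma_l=\frac{\gamma\nu}{1+\gamma^2}(b_l-lx)+O(\nu^2).
\]
For $x<3/16$ the $l=4$ mode grows faster than the $l=2$ mode. Nevertheless $l_*=2$, by (\ref{dec}).

\section{CONCLUSION}\label{concl}

For generic parameters and weak anisotropy, we have proved that the Landau frequency of the even modes is the exact threshold of the damped GP dynamics started from the ground state. Above it, the rotating trap supplies its own seed, and neither noise nor the quadrupole resonance is needed. The ratio $\sigma_l/l$ fixes both the onset time and the symmetry of the first ring of vortices. The angular momentum acquired at that time never returns to zero.

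The result has definite limits. It concerns $\epsilon\to0$ at fixed chemical potential, and it does not locate the exceptional parameter values. Equation (\ref{gron}) tolerates an initial perturbation of size $O(\epsilon^{N+1})$, but stronger noise may favor the fastest growing mode. Finally, the ring is shown to reach a radius independent of $\epsilon$, which may still lie outside the dense part of the cloud. Its passage into that region and its ordering into a lattice are not proved here. On bounded times after $T_\epsilon$, part (i) reduces the subsequent motion to the study of the single orbit $\Psi$.

\end{document}
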